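\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\vev}[1]{\left\langle #1\right\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Bt}{B^{\theta}_{1/6}}
\newcommand{\Bp}{B^{\varphi}_{1/6}}

\title{ABJ(M) $\theta$-Bremsstrahlung at finite $N$ and $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $\theta$-Bremsstrahlung function of the 1/6-BPS Wilson line in ABJ(M) theory is given by the derivative of a circular Wilson loop with respect to its winding number. This derivative was recently evaluated in the planar limit. We evaluate it for arbitrary finite ranks $N_1,N_2$ and every level $k>\max(2,|N_1-N_2|+1)$, by proving an exact identity of the localization matrix model. The Bremsstrahlung function turns out to be an elementary function of the phases of the two singly wound 1/6-BPS loops. At equal ranks it is a rational function of the 1/2-BPS Bremsstrahlung function. The formula includes all non-planar and instanton corrections.
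\end{abstract}

\section{Introduction}

A Wilson line with a small cusp acquires an anomalous dimension quadratic in the cusp angle. Its coefficient, the Bremsstrahlung function, also measures the energy radiated by a slowly moving probe. The cusp breaks supersymmetry, and yet in ${\cal N}=4$ SYM this function follows from localization at every value of the coupling and of the rank \cite{CHMS}.

One would like the same degree of control in the three-dimensional $U(N_1)_k\times U(N_2)_{-k}$ ABJ(M) theory \cite{ABJM,ABJ}. Going beyond the planar limit is especially important here, since the M-theory regime of large rank and fixed $k$ lies outside it. The theory has a 1/2-BPS line \cite{DT}, with a single Bremsstrahlung function $B_{1/2}$. It also has a bosonic 1/6-BPS line \cite{DPY,CW,RSY}, with one function $\Bp$ for the geometric angle and another, $\Bt$, for the internal one. What is known about the last two can be listed as follows.
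\begin{itemize}
\item Bianchi and Mauri computed $\Bt$ to four loops, first in the planar limit \cite{BM1} and then with full color dependence \cite{BM2}. They conjectured that $2\Bt=\Bp$. The latter had been related in \cite{LM} to the derivative at $n=1$ of the circular loop wound $n$ times.

\item The relation $2\Bt=\Bp$ was proved in \cite{BPV}. The winding formula also follows from the latitude matrix model of \cite{BGMPS}, which was derived by localization, under mild assumptions, in \cite{GGY}. These results do not evaluate the winding derivative.

\item At equal ranks, the loops with integer winding are under good control at finite $k$, including instanton corrections \cite{KMSS,Okuyama,BKT1,BKT2}. Values at the integers do not by themselves give a derivative in $n$. The semiclassical formula of \cite{KMSS} can be differentiated, but its dependence on $n$ is known to need corrections \cite{Okuyama,BKT1}.

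\item Preti has recently solved the problem in the planar limit \cite{Preti}. At equal ranks, with $\lambda=N/k$, he finds
\begin{equation}\label{eq:preti}
\Bp=\frac{8B_{1/2}\,\Lambda}{1+64\pi^2B_{1/2}^2}\,,\qquad \Lambda=\lambda-4B_{1/2}\,,
\end{equation}
where $B_{1/2}$ is an explicit period of the spectral curve and $\Lambda$ is called the winding velocity. He also treats the planar theory with unequal ranks.
\end{itemize}

In this paper we remove the planar approximation. Let $\Phi$ and $-\hat\Phi$ be the phases of the singly wound 1/6-BPS loops of the two gauge groups, measured relative to $e^{i\pi(N_1-N_2)/k}$. Starting from the winding formula, we show that
\begin{equation}\label{eq:main}
\Bt=\frac{\sin^2\Phi}{4\pi k}\left[N_1\big(\cot\Phi+\cot\hat\Phi\big)-2\cot\frac{2\pi}{k}\right]
\end{equation}
for all ranks and all $k>\max(2,|N_1-N_2|+1)$. At equal ranks this says that \eqref{eq:preti} becomes exact, for every $N$ and every $k\geq3$, if the winding velocity is taken to be
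\begin{equation}\label{eq:Lambda}
\Lambda=\frac{N}{k}-\frac{8\pi}{k}\cot\Big(\frac{2\pi}{k}\Big)\,B_{1/2}\,.
\end{equation}

The closest earlier work is \cite{Preti}.\footnote{The results announced in \cite{Preti} are planar, and finite $N$ is left to its closing discussion. We have compared with the announced equal-rank formulae only, and not with that discussion or with the planar ABJ expressions. No novelty is claimed for the planar limit of \eqref{eq:main}.} The derivation there uses periods of the planar spectral curve. Ours uses loop equations generated by finite shifts of the eigenvalues, an idea that we take from the $qq$-characters of \cite{Nekrasov} and from their use for discrete ensembles in \cite{BGG}.

Section \ref{sec:cusp} fixes the definitions and the input from the literature. The derivation is in section \ref{sec:strategy}, with one technical step postponed to appendix \ref{app:fourier}. Section \ref{sec:result} gives the result and its explicit form in the M-theory limit. In section \ref{sec:comparison} we test it against Feynman diagrams, the planar solution and exact integrals at finite $k$.

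\section{The cusp}\label{sec:cusp}

\subsection{The 1/6-BPS generalized cusp}

The bosonic Wilson line in the fundamental representation of $U(N_1)$ is the trace of
\begin{equation}
{\rm P}\exp\left[-i\int d\tau\Big(A_\mu\dot x^\mu-\frac{2\pi i}{k}|\dot x|\,{\cal M}_J{}^I\,C_I\bar C^J\Big)\right],\qquad {\cal M}={\rm diag}(-1,1,-1,1)\,.
\end{equation}
A generalized cusp \cite{GMMS} joins two rays with deflection angle $\varphi$. Their scalar couplings ${\cal M}_1$ and ${\cal M}_2$ differ by a rotation of the upper $2\times2$ block, with $\Tr({\cal M}_1{\cal M}_2)=4\cos^2\frac\theta2$. The Bremsstrahlung functions are the leading coefficients of the cusp anomalous dimension,
\begin{equation}
\Gamma_{1/6}(\varphi,\theta)=\Bt\,\theta^2-\Bp\,\varphi^2+\dots
\end{equation}

\subsection{The Bremsstrahlung functions from the matrix model}

Throughout the paper $k$ is real and positive, and
\begin{equation}
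g=\frac{2\pi i}{k}\,,\qquad M=N_1-N_2\,,\qquad c=\cot\frac{2\pi}{k}\,.
\end{equation}
Localization on $S^3$ \cite{KWY} leads to averages $\vev{\cdots}$ over real variables $x_1,\dots,x_{N_1}$ and $y_1,\dots,y_{N_2}$ with weight $G\Delta^2/Z$, where $Z$ is the partition function and
\begin{equation}\label{eq:measure}
G=\exp\Big[-\frac{\sum_ix_i^2-\sum_jy_j^2}{2g}\Big],\qquad
\Delta=\frac{\prod_{i<l}2\sinh\frac{x_i-x_l}{2}\,\prod_{j<m}2\sinh\frac{y_j-y_m}{2}}{\prod_{i,j}2\cosh\frac{x_i-y_j}{2}}\,.
\end{equation}
The oscillatory integrals are defined, as usual, by inserting $e^{-\epsilon(\sum x_i^2+\sum y_j^2)}$ and sending $\epsilon\to0^+$. We need the circular loops
\begin{equation}
W_n=\Big\langle\sum_ie^{nx_i}\Big\rangle,\qquad W=W_1\,,\qquad W'=\partial_nW_n\big|_{n=1}\,,\qquad \hat W=\Big\langle\sum_je^{y_j}\Big\rangle,
\end{equation}
which we do not divide by the ranks. In appendix \ref{app:fourier} we show that the corresponding integrals exist and are analytic in $k$ for
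\begin{equation}\label{eq:range}
k>\max(2,|M|+1)\,.
\end{equation}
At equal ranks this is the whole range in which $W$ converges \cite{Okuyama,BKT1}.

Our physical input is the formula
\begin{equation}\label{eq:winding}
2\Bt=\Bp=\frac1{4\pi^2}\,\partial_n\log|W_n|\,\Big|_{n=1}=\frac1{4\pi^2}\re\frac{W'}{W}
\end{equation}
of \cite{LM,BM1,BM2,BPV}. It can be reached without a planar limit as follows. One has $\Bt=\frac1{4\pi^2}\partial_\nu\log|W_B(\nu)|$ at $\nu=1$, where $W_B(\nu)$ is the bosonic latitude loop \cite{BGLPS,CAS,BGMPS}. The latter is the average of $\sum_ie^{\sqrt\nu\,x_i}$ in a measure that is invariant under $\nu\to1/\nu$ and reduces to \eqref{eq:measure} at $\nu=1$ \cite{BGMPS,GGY}. Only the insertion contributes to the first derivative, which gives \eqref{eq:winding}.

For $N_1=N_2$ we shall also use the known expression \cite{BGLPS,BGPS,BGMPS}
\begin{equation}\label{eq:Bhalf}
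B_{1/2}=\frac1{8\pi}\,\frac{\im W}{\re W}\,.
\end{equation}

\section{Strategy of the computation}\label{sec:strategy}

The insertion $\sum_ix_ie^{x_i}$ that defines $W'$ is not a character of the gauge group. We reduce it to characters in four steps.
\begin{itemize}
\item We derive identities expressing the freedom to shift one eigenvalue by $2g$.
\item We write the complex conjugates $\overline W$ and $\overline{W'}$ in terms of the same shifts.
\item We introduce a meromorphic function whose residues cancel in pairs on average.
\item We apply the residue theorem with a kernel that has a pole attached to one eigenvalue. Only the contribution of this eigenvalue survives, and it produces $\overline{W'}$.
\end{itemize}
In this section the ranks are fixed and $k$ is finite but sufficiently large. The restriction on $k$ is lifted in section \ref{sec:result} by analyticity.

\subsection{The shift identities}\label{sec:shift}

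All integrands below have the form $GH$. Here $H$ is analytic in the tube $|\im x_i|,|\im y_j|\leq\pi/4$ and grows at most exponentially there, at a rate independent of $k$. At $\epsilon>0$ we may therefore move the contours to
\begin{equation}
x=s+\frac{i\pi}8\tanh s\,,\qquad y=s-\frac{i\pi}8\tanh s\,,\qquad s\in\mathbb R\,.
\end{equation}
Each variable then contributes a factor $\exp(-\frac k{16}s\tanh s)$ to $|G|$. For large enough $k$ the integrals converge absolutely at $\epsilon=0$, and Cauchy's theorem allows us to translate any variable by $\pm g$ or $\pm2g$.

Let $\tau_i(s)=\Delta|_{x_i\to x_i+s}/\Delta$ and $\hat\tau_j(s)=\Delta|_{y_j\to y_j+s}/\Delta$, and define
\begin{equation}
\alpha_i^\pm=e^{\mp x_i-g}\,\tau_i(\pm2g)\,,\qquad \beta_j^\pm=e^{\pm y_j+g}\,\hat\tau_j(\pm2g)\,.
\end{equation}
The translation $x_i\to x_i-2g$ multiplies $G$ by $e^{2x_i-2g}$, so it maps $G\Delta^2\alpha_i^+$ to $G\Delta^2\alpha_i^-$. The translation $y_j\to y_j-2g$ multiplies $G$ by $e^{-2y_j+2g}$, so it maps $G\Delta^2\beta_j^+$ to $G\Delta^2\beta_j^-$. Hence
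\begin{equation}\label{eq:shift}
\vev{h(x_i+g)\,\alpha_i^+}=\vev{h(x_i-g)\,\alpha_i^-},\qquad
\vev{h(y_j+g)\,\beta_j^+}=\vev{h(y_j-g)\,\beta_j^-}.
\end{equation}
The function $h$ may depend on the other eigenvalues, as long as the full integrand remains in the class described above.

\subsection{The conjugate loop}

The second ingredient is the following formula, valid for real $n$ near 1:
\begin{equation}\label{eq:reflection}
\overline{W_n}=e^{-gn^2/2}\,\Big\langle\sum_i\tau_i(ng)\,\tau_i(-ng)\Big\rangle.
\end{equation}
It is proved in appendix \ref{app:fourier}. Showing only the dependence of $\Delta$ on $x_i$, its value and its derivative at $n=1$ are
\begin{align}
\overline W&=\frac{e^{-g/2}}Z\sum_i\int G\,\Delta(x_i+g)\,\Delta(x_i-g)\,,\\
\overline{W'}&=-g\overline W+\frac{g\,e^{-g/2}}Z\sum_i\int G\,\big[\partial_i\Delta(x_i+g)\,\Delta(x_i-g)-\Delta(x_i+g)\,\partial_i\Delta(x_i-g)\big],
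\end{align}
where $\partial_i=\partial/\partial x_i$. We now translate $x_i\to x_i+g$. This multiplies $G$ by $e^{-x_i-g/2}$ and turns the square bracket into $\Delta^2\,\partial_i\tau_i(2g)$. Using also \eqref{eq:shift} with $h=1$, we find
\begin{equation}\label{eq:conj}
\Big\langle\sum_i\alpha_i^\pm\Big\rangle=\overline W\,,\qquad
\Big\langle\sum_i\partial_i\alpha_i^+\Big\rangle=\frac{\overline{W'}}g\,,\qquad
\Big\langle\sum_j\beta_j^\pm\Big\rangle=\overline{\hat W}\,.
\end{equation}
The third relation is the first one with $x\leftrightarrow y$ and $g\to-g$.

\subsection{The spectral function}

For distinct real eigenvalues consider the $2\pi i$-periodic function
\begin{equation}
A(u)=e^{-u}\prod_{i=1}^{N_1}\frac{\sinh\frac{u+g-x_i}2}{\sinh\frac{u-g-x_i}2}\;\prod_{j=1}^{N_2}\frac{\cosh\frac{u-g-y_j}2}{\cosh\frac{u+g-y_j}2}\,.
\end{equation}
The poles of $A$ and of $A^{-1}$ are simple. At each of them the factor containing the pole gives $\pm2\sinh g$, and the factors of the other eigenvalues assemble into $\tau_i$ or $\hat\tau_j$:
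\begin{equation}\label{eq:residues}
\begin{aligned}
\mathop{\rm Res}_{u=x_i+g}A&=2\sinh g\;\alpha_i^+\,,&\qquad
\mathop{\rm Res}_{u=x_i-g}A^{-1}&=-2\sinh g\;\alpha_i^-\,,\\
\mathop{\rm Res}_{u=y_j+i\pi-g}A&=2\sinh g\;\beta_j^-\,,&
\mathop{\rm Res}_{u=y_j+i\pi+g}A^{-1}&=-2\sinh g\;\beta_j^+\,.
\end{aligned}
\end{equation}
By \eqref{eq:shift}, the residues of $A+A^{-1}$ cancel in pairs on average. This combination is the finite-rank counterpart of the cut-free function used in \cite{HY} to solve the planar lens space model.

With $\zeta_\pm=\sum_ie^{\pm x_i}+\sum_je^{\pm y_j}$, expanding the products gives
\begin{equation}\label{eq:asympt}
A(u)^{\mp1}=e^{-gM}\big(e^{\pm u}-2\sinh g\;\zeta_\pm\big)+{\cal O}(e^{\mp u})\,,\qquad\re u\to\pm\infty\,.
\end{equation}
The measure is even under a simultaneous sign change of all eigenvalues, so $\vev{\zeta_\pm}=W+\hat W$.

For a rational function of $e^u$, the sum of the residues in a period strip equals the constant term at $\re u\to+\infty$ minus the constant term at $\re u\to-\infty$. Applied to $A^{-1}$, this gives $\sum_i\alpha_i^-+\sum_j\beta_j^+=e^{-gM}\zeta_+$. Averaging and using \eqref{eq:conj},
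\begin{equation}\label{eq:reality}
\overline W+\overline{\hat W}=e^{-gM}\,(W+\hat W)\,.
\end{equation}
This recovers the familiar framing phase $e^{i\pi M/k}$ of the 1/2-BPS loop $W+\hat W$.

\subsection{The sum rule}

Fix an index $l$ and apply the residue theorem to $f(u)\,[A(u)+A(u)^{-1}]$, with
\begin{equation}
f(u)=\frac12\coth\frac{u-x_l-g}2\,.
\end{equation}
For $\re u\to\pm\infty$ we have $f=\pm\big(\frac12+e^{\pm(x_l+g-u)}+\dots\big)$. By \eqref{eq:asympt}, the difference of the two constant terms is
\begin{equation}
e^{-gM}\big[2\cosh(x_l+g)-\sinh g\,(\zeta_++\zeta_-)\big].
\end{equation}

The eigenvalue $x_l$ contributes at two points. At $u=x_l-g$ we have $f=-\frac12\coth g$, and the residue is $\cosh g\;\alpha_l^-$. At $u=x_l+g$ the term $fA^{-1}$ is regular, while $fA$ has a double pole. Indeed, for $u=x_l+g+t$,
\begin{equation}
f=\frac1t+{\cal O}(t)\,,\qquad A=\frac{\sinh(g+t/2)}{\sinh(t/2)}\;\alpha_l^+\Big|_{x_l\to x_l+t}\,,
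\end{equation}
and the residue is $\cosh g\;\alpha_l^++2\sinh g\;\partial_l\alpha_l^+$. The remaining residues are read from \eqref{eq:residues}. We obtain the algebraic identity
\begin{align}\label{eq:algebraic}
&e^{-gM}\big[2\cosh(x_l+g)-\sinh g\,(\zeta_++\zeta_-)\big]=\cosh g\,(\alpha_l^++\alpha_l^-)+2\sinh g\;\partial_l\alpha_l^+\nonumber\\
&\qquad\qquad+2\sinh g\sum_{i\neq l}\big[f(x_i+g)\,\alpha_i^+-f(x_i-g)\,\alpha_i^-\big]\nonumber\\
&\qquad\qquad-2\sinh g\sum_j\big[f(y_j+i\pi+g)\,\beta_j^+-f(y_j+i\pi-g)\,\beta_j^-\big].
\end{align}

Each term of the two sums has the form \eqref{eq:shift}, but we must check that the poles of $f$ do not obstruct the shift. The function $f(x_i+g)$ has a simple pole at $x_i=x_l$. It multiplies $\Delta(x_i+2g)\Delta(x_i)$, which vanishes there. The function $f(x_i-g)$ has a simple pole at $x_i=x_l+2g$, where $\Delta(x_i-2g)\Delta(x_i)$ vanishes. In the last sum $f$ is a hyperbolic tangent, with no poles in the tube for large $k$. Thus \eqref{eq:shift} applies, and both sums average to zero.

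Finally we sum over $l$. Parity gives $\langle\sum_l\cosh(x_l+g)\rangle=W\cosh g$, and with \eqref{eq:conj} we arrive at
\begin{equation}\label{eq:sumrule}
e^{-gM}\big[W\cosh g-N_1(W+\hat W)\sinh g\big]=\overline W\cosh g+\frac{\sinh g}g\;\overline{W'}\,.
\end{equation}

\section{The result}\label{sec:result}

\subsection{The winding derivative}

It is convenient to remove the phase of the 1/2-BPS loop by setting
\begin{equation}\label{eq:w}
w=e^{-i\pi M/k}\,W=|w|\,e^{i\Phi}\,,\qquad \hat w=e^{-i\pi M/k}\,\hat W=|\hat w|\,e^{-i\hat\Phi}\,.
\end{equation}
Then \eqref{eq:reality} says that $w+\hat w$ is real. We take the complex conjugate of \eqref{eq:sumrule}, under which $g\to-g$, and use \eqref{eq:reality}. This gives
\begin{equation}
\frac{W'}g=N_1(W+\hat W)-\coth g\,\big(W-e^{gM}\,\overline W\big)\,.
\end{equation}
Since $\coth g=-ic$, it can be written as
\begin{equation}\label{eq:identity}
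\boxed{\;e^{-i\pi M/k}\,W'=\frac{2\pi i}k\left[N_1\,(w+\hat w)-2\cot\frac{2\pi}k\,\im w\right].\;}
\end{equation}

We have proved \eqref{eq:reality} and \eqref{eq:identity} for all sufficiently large real $k$. By appendix \ref{app:fourier}, the quantities $W$, $W'$, $\hat W$ and their complex conjugates are ratios of real-analytic functions of $k$ on the half-line \eqref{eq:range}. Both relations therefore hold on all of it.

\subsection{The exact Bremsstrahlung function}

The square bracket in \eqref{eq:identity} is real, so \eqref{eq:winding} gives
\begin{equation}\label{eq:B}
\Bt=\frac12\Bp=\frac1{4\pi k}\,\frac{\im w}{|w|^2}\left[N_1\,(w+\hat w)-2\cot\frac{2\pi}k\,\im w\right].
\end{equation}
The reality of $w+\hat w$ means that $\im w=|w|\sin\Phi=|\hat w|\sin\hat\Phi$. Consequently $w+\hat w=(\cot\Phi+\cot\hat\Phi)\im w$. The moduli drop out of \eqref{eq:B}, and we obtain \eqref{eq:main}. If $\im w=0$ one should use the form \eqref{eq:B}. For the line of the second gauge group one exchanges $N_1\leftrightarrow N_2$ and $\Phi\leftrightarrow\hat\Phi$.

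For $N_1=N_2=N$ we have $\hat W=\overline W$, and \eqref{eq:identity} reduces to
\begin{equation}\label{eq:identityABJM}
W'=\frac{4\pi i}k\,\big(N\re W-c\,\im W\big)\,.
\end{equation}
By \eqref{eq:Bhalf} this is $W'=4\pi i\Lambda\re W$, with $\Lambda$ as in \eqref{eq:Lambda}. Hence, for every $N$ and every $k\geq3$,
\begin{equation}\label{eq:BABJM}
\Bt=\frac{4B_{1/2}}k\;\frac{N-8\pi B_{1/2}\cot\frac{2\pi}k}{1+64\pi^2B_{1/2}^2}\,.
\end{equation}

\subsection{The M-theory limit}

At equal ranks, and up to instanton corrections, the wound loops are \cite{KMSS,Okuyama,BKT1}
\begin{equation}\label{eq:grand}
Z\,W_n=\int\frac{d\mu}{2\pi i}\,e^{J(\mu)-N\mu}\;\frac{e^{i\pi n/2}\,e^{2n\mu/k}}{k\sin\frac{2\pi n}k}\left(\frac\mu\pi+C_n-\frac{ik}4\right),
\end{equation}
where
\begin{equation}\label{eq:Cn}
J(\mu)=\frac{2\mu^3}{3\pi^2k}+\Big(\frac k{24}+\frac1{3k}\Big)\mu+{\rm const}\,,\qquad C_n=-\sum_{j=1}^n\cot\frac{2\pi j}k\,.
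\end{equation}
Thanks to \eqref{eq:BABJM} only the case $n=1$ is needed. The integral is of Airy type, and with $T=8\pi B_{1/2}$ we get
\begin{equation}\label{eq:airy}
\Bt=\frac{T\,(N-cT)}{2\pi k\,(1+T^2)}\,,\qquad
T=-\frac4{\pi k}\Big(\frac{\pi^2k}2\Big)^{1/3}\,\frac{{\rm Ai}'(\xi)}{{\rm Ai}(\xi)}-\frac{4c}k\,,
\end{equation}
where $\xi=(\pi^2k/2)^{1/3}(N-N_0)$ and $N_0=\frac k{24}+\frac7{3k}$. The first relation in \eqref{eq:airy} is exact. The worldsheet and membrane instantons of $\Bt$ are therefore fixed by those of the singly wound loop, studied in \cite{Okuyama,BKT2}.

At large $N$ and fixed $k$ one has $T=\sqrt{8(N-N_0)/k}-4c/k+{\cal O}(N^{-1})$, so that
\begin{align}
\Bt&=\frac1{4\pi}\sqrt{\frac N{2k}}-\frac c{4\pi k}+\frac{96c^2+56-5k^2}{96\pi k^2}\sqrt{\frac k{8N}}+{\cal O}(N^{-1})\,,\label{eq:Mtheory}\\
\Bp-B_{1/2}&=\frac{24c^2+28-k^2}{12\pi k^2}\sqrt{\frac k{8N}}+{\cal O}(N^{-1})\,.\label{eq:difference}
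\end{align}
In the planar theory $\Bp<B_{1/2}$ at every coupling \cite{Preti}. The coefficient in \eqref{eq:difference} is negative for $k\geq7$, but it vanishes at $k=6$ and is positive for $k=3,4,5$. At these three levels and large $N$ the ordering is reversed, and the bosonic line radiates more than the 1/2-BPS one.

\section{Comparison with perturbative, planar and finite-$k$ results}\label{sec:comparison}

\subsection{Four loops}

The three-loop expansion of the singly wound loop, equation (4.3) of \cite{BM2} at $n=1$, gives the phases
\begin{equation}
\Phi=\frac{\pi N_2}k(1-\delta)+{\cal O}(k^{-5})\,,\quad
\hat\Phi=\frac{\pi N_1}k(1-\delta)+{\cal O}(k^{-5})\,,\quad
\delta=\frac{\pi^2(N_1N_2-1)}{2k^2}\,.
\end{equation}
Up to terms of order $k^{-5}$, the two parts of \eqref{eq:main} are then
\begin{align}
N_1\sin\Phi\cos\Phi&=\frac{\pi N_1N_2}k\Big(1-\delta-\frac{2\pi^2N_2^2}{3k^2}\Big),\\
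\sin^2\Phi\,\big(N_1\cot\hat\Phi-2c\big)&=\frac{\pi N_2^2}k\Big(\delta+\frac{\pi^2(4-N_1^2)}{3k^2}\Big).
\end{align}
Their sum, divided by $4\pi k$, is
\begin{equation}
\Bt=\frac{N_1N_2}{4k^2}-\frac{\pi^2N_2\,\big(5N_1^2N_2+N_1N_2^2-3N_1-5N_2\big)}{24k^4}+{\cal O}(k^{-6})\,.
\end{equation}
This is the Feynman diagram result of \cite{BM1,BM2}, with all its planar and non-planar color structures.

\subsection{The planar limit and the color structure}

In the 't Hooft limit $\frac{2\pi}k\cot\frac{2\pi}k\to1$, and \eqref{eq:BABJM} becomes Preti's formula \eqref{eq:preti}. In the same limit \eqref{eq:Mtheory} gives\footnote{The term $5/(192\pi)$ is printed with the opposite sign in \cite{BM1}. The sign found here is the one implied by \eqref{eq:preti}.}
\begin{equation}
\Bt=\frac{\sqrt{2\lambda}}{8\pi}-\frac1{8\pi^2}+\Big(\frac1{8\pi^3}-\frac5{192\pi}\Big)\frac1{\sqrt{2\lambda}}+\dots
\end{equation}

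Two features of the color structure were left without a matrix model explanation in \cite{BM1,BM2}. The first is the overall factor $N_2$. At $N_2=0$ we have $\hat w=0$, so $w$ is real and \eqref{eq:B} vanishes.

The second is the absence of $N_1^{L-1}N_2$ at $L\geq4$ loops. Let $\lambda_i=N_i/k$. In the planar solution \cite{MP} the cut of the $y_j$ shrinks to the origin as $\lambda_2\to0$, while the $x_i$ are distributed as in pure Chern--Simons theory. Hence
\begin{equation}
\frac{\hat w}k=\lambda_2\,e^{-i\pi\lambda_1}+{\cal O}(\lambda_2^2)\,,\qquad
\frac wk=\frac{\sin\pi\lambda_1}\pi+{\cal O}(\lambda_2)\,.
\end{equation}
Since $\im w=-\im\hat w$, the factors $\sin\pi\lambda_1$ cancel in \eqref{eq:B}. This leaves $\Bt=\frac14\lambda_1\lambda_2+{\cal O}(\lambda_2^2)$ to all orders in $\lambda_1$.

\subsection{Finite level}

For $N_1=N_2=1$ one has $W_n=e^{i\pi n^2/k}/\cos^2(\pi n/k)$ \cite{Okuyama}. Both sides of \eqref{eq:identityABJM} then equal $\frac{2\pi i}k\cos^{-3}\frac\pi k$. For $N_1=N_2=2$ and $k=4$ we compute $W$ and $W'$ separately in appendix \ref{app:N2}. The identity holds again, and
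\begin{equation}\label{eq:N2}
B_{1/2}=\frac{3\pi-8}{8\pi(4-\pi)}\,,\qquad
\Bt=\frac{(3\pi-8)(4-\pi)}{8\pi\,(5\pi^2-28\pi+40)}\,.
\end{equation}

A test at large $N$ is obtained by assuming that the form \eqref{eq:grand} persists for real $n$ near 1. Set $\gamma=2\pi/k$, $L=2\mu/k-\gamma c$ and $P=e^{2\mu/k}/(2\pi\sin\gamma)$. Under the integral in \eqref{eq:grand},
\begin{equation}
W\to P\Big(\frac\pi2+iL\Big),\qquad
W'\to iP\Big(L^2+\frac{\pi^2}4+\gamma\,\partial_nC_n\big|_{n=1}\Big).
\end{equation}
An integration by parts replaces $NP$ by $(J'(\mu)+2/k)P$. The right-hand side of \eqref{eq:identityABJM} then becomes $iP\,(L^2+\gamma^2c^2+\frac{\pi^2}{12}+\frac76\gamma^2)$. The dependence on $\mu$ matches, and the constant terms require
\begin{equation}\label{eq:Cprime}
\partial_nC_n\big|_{n=1}=\frac{2\pi}{k\sin^2\frac{2\pi}k}-\frac{\pi k}{12}+\frac\pi{3k}\,.
\end{equation}

This can be compared with \eqref{eq:Cn}, continued in $n$ order by order in $1/k$:
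\begin{equation}\label{eq:Cexp}
C_n=-\cot n\gamma-\frac{H_{n-1}}\gamma+\frac\gamma6\,n(n-1)+\dots
\end{equation}
Here $H_{n-1}$ is the harmonic number, whose derivative at $n=1$ is $\pi^2/6$. The omitted terms are multiples of $\sum_{j<n}j^{2m+1}$ with $m\geq1$, and these polynomials have a double zero at $n=1$. So \eqref{eq:Cexp} reproduces \eqref{eq:Cprime} to all orders in $1/k$.

The semiclassical formula of \cite{KMSS} contains only the first two terms of \eqref{eq:Cexp}. Differentiating it misses the last term of \eqref{eq:Cprime}, and hence gives an incorrect coefficient of $N^{-1/2}$ in \eqref{eq:Mtheory}.

\section{Conclusions}

We have proved that in the ABJ(M) matrix model the winding derivative of the 1/6-BPS loop is determined by the singly wound loops, through \eqref{eq:identity}. Together with the prescription \eqref{eq:winding}, which we took from the literature, this gives both bosonic Bremsstrahlung functions at finite ranks and level in terms of two phases. At equal ranks all three Bremsstrahlung functions are fixed by a single one.

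The identity also bears on the 1/2-BPS line. At equal ranks $\re W_B(\nu)$ is independent of $\nu$, so the fermionic latitude is proportional to $1-\cot\frac{\pi\nu}2\,\tan\arg W_B(\nu)$ \cite{BGMPS}. Its second logarithmic derivative at $\nu=1$ is $2\pi^2\Lambda-16\pi^4B_{1/2}^2$. This quantity was identified in \cite{Preti} with an integrated four-point function of tilt operators, and \eqref{eq:Lambda} gives its value at finite $N$ and $k$.

Our proof covers the fundamental representation and the range \eqref{eq:range}. It leaves out $k=1,2$, where the matrix integral for the loop diverges, and the extreme rank differences $|M|=k-1,\,k$. A holographic derivation would also be interesting. The term $\cot\frac{2\pi}k$ in $B_{1/2}$ is a one-loop effect on the M2-brane \cite{BT}, and \eqref{eq:Mtheory} is the prediction that an analogous computation for the bosonic line should meet.

\appendix

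\section{Fourier representation of the matrix model}\label{app:fourier}

Here we prove \eqref{eq:reflection} and the analyticity in $k$. The tools are those behind the closed formulae for the ABJ partition function \cite{AHS,Honda,MM}. We write the argument for $M\geq0$. For $M<0$ the exponentials below are attached to the $y_j$ instead of the $x_i$. The estimates are the same in that case, and also when the loop is inserted on the second node.

\paragraph{The measure.}
The Cauchy--Vandermonde identity expresses $\Delta$ as an $N_1\times N_1$ determinant,
\begin{equation}\label{eq:cauchy}
\Delta=\pm\det\Big[\,\kappa(x_i-y_j)\;\Big|\;e^{\ell x_i}\,\Big],\qquad
\ell=-\tfrac{M-1}2,\,-\tfrac{M-3}2,\dots,\tfrac{M-1}2\,,
\end{equation}
with $\kappa(v)=e^{-Mv/2}/(2\cosh\frac v2)$. Column operations allow us to add to $\kappa(v)$ any combination of the $e^{\ell v}$. Up to a sign we may therefore take
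\begin{equation}
\kappa(v)=\frac1{2\cosh\frac v2}=\int\frac{e^{ipv}\,dp}{2\cosh\pi p}\qquad\text{or}\qquad
\kappa(v)=\frac12\tanh\frac v2={\rm p.v.}\!\int\frac{e^{ipv}\,dp}{2i\sinh\pi p}
\end{equation}
for $M$ even or odd, respectively. The principal value is the average over two contours displaced slightly above and below the real axis.

Write $z=(x_i,y_j)$ and let $p=(p_i,\hat p_j)$ be the conjugate momenta. Expanding the determinant gives
\begin{equation}\label{eq:fourier}
\Delta(z)=\int d\sigma(p)\,e^{ip\cdot z}\,.
\end{equation}
In each term $N_2$ of the $p_i$ are integrated and are opposite to the $\hat p_j$. The other $M$ are fixed at the values $-i\ell$. Define $p\circ p'=\sum_ip_ip_i'-\sum_j\hat p_j\hat p_j'$. The measure $\sigma$ has two properties.
\begin{enumerate}
\item[(a)] On its support $p\circ p=-\sum_\ell\ell^2$ is constant.
\item[(b)] Under $p\to-p$ it changes at most by an overall sign, because $\kappa$ has definite parity and the set of the $\ell$ is symmetric.
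\end{enumerate}

\paragraph{The Gaussian integrals.}
We insert \eqref{eq:fourier} for both factors of $\Delta$, with momenta $p$ and $p'$, and integrate over $z$ at $\epsilon>0$. The variances $\pm g$ are replaced by $\pm g/(1\pm2\epsilon g)$, which have positive real part and modulus at most $2\pi/k$. A variable carrying total momentum $r+i\eta$ thus gives a factor bounded by a constant times $e^{2\pi|\eta r|/k}$, uniformly in $\epsilon$.

Each integrated momentum flows through one $x_i$ and one $y_j$. There it meets at most one exponential column and at most one loop insertion. The values of $|\eta|$ multiplying it therefore add up to at most $n+\max(0,\frac{M-1}2)$, apart from the arbitrarily small displacement of the contours. Since $\sigma$ decays as $e^{-\pi|p|}$ in each integrated momentum, dominated convergence applies for $n$ near 1 and $k$ in the range \eqref{eq:range}.

At $\epsilon=0$ the Gaussian integral is proportional to $e^{-\frac g2(p+p')\circ(p+p')}$. By (a) this is a constant times $e^{-g\,p\circ p'}$. Let $[\,\cdots]_g$ denote the normalized average with weight $d\sigma(p)\,d\sigma(p')\,e^{-g\,p\circ p'}$. Then
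\begin{equation}\label{eq:momentum}
W_n=e^{gn^2/2}\Big[\sum_ie^{ign(p_i+p_i')}\Big]_g\,,\qquad
\Big\langle\sum_i\tau_i(ng)\,\tau_i(-ng)\Big\rangle=\Big[\sum_ie^{ign(p_i-p_i')}\Big]_g\,.
\end{equation}
The shifts in the second formula grow no faster in the momenta than the insertion in the first, so the same bound covers both.

Since $\Delta$ is real, $\overline{W_n}$ is obtained from $W_n$ by $g\to-g$. Changing variables $p\to-p$ and using (b), we find
\begin{equation}
\overline{W_n}=e^{-gn^2/2}\Big[\sum_ie^{-ign(p_i+p_i')}\Big]_{-g}=e^{-gn^2/2}\Big[\sum_ie^{ign(p_i-p_i')}\Big]_g\,.
\end{equation}
Comparison with \eqref{eq:momentum} proves \eqref{eq:reflection}.

\paragraph{Analyticity.}
The integral over $p'$ in \eqref{eq:momentum} can be performed with \eqref{eq:fourier}. With $\tilde p=(p_i,-\hat p_j)$, and $e_i$ the unit vector along $x_i$,
\begin{equation}\label{eq:closed}
W_n=e^{gn^2/2}\;\frac{\int d\sigma(p)\,\sum_ie^{ignp_i}\,\Delta(ig\tilde p+ng\,e_i)}{\int d\sigma(p)\,\Delta(ig\tilde p)}\,.
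\end{equation}
At the point $ig\tilde p$, each $y_j$ coincides with one of the $x_i$, and the other $x_i$ equal $g\ell$. The exponential growth of the numerator of \eqref{eq:measure} is then compensated by that of the denominator.

Every hyperbolic cosine in the denominator has argument $\frac\pi k(r+i\eta)$, with $r$ real and $|\eta|\leq n+\max(0,\frac{M-1}2)$. It cannot vanish if $\re k>2|\eta|$. So $\Delta$ is bounded and analytic in $k$ near any point of \eqref{eq:range}, and both integrals in \eqref{eq:closed} converge exponentially and locally uniformly. They are therefore analytic in $k$, and in $n$ near 1.

\section{The $U(2)_4\times U(2)_{-4}$ theory}\label{app:N2}

The Fermi gas formula for $N=2$, equations (2.10), (2.14) and (2.15) of \cite{BKT1}, contains a double integral. Performing the integral over the center of mass gives $ZW_n=e^{i\pi n^2/k}\,b(n)$, with
\begin{equation}
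b(n)=\frac1{16k^2\cos^2\frac{\pi n}k}-\frac1{8\pi k\sin\frac{\pi n}k}\int_{-\infty}^\infty\frac{e^{nv}\,\sinh nv\;dv}{\sinh kv\,\cosh v\,\cosh(v+\frac{i\pi n}k)}\,.
\end{equation}
Set $k=4$ and keep the part of the integrand that is even in $v$. Then $b(1)$ and $b'(1)$ reduce to the following integrals over the real line:
\begin{equation}
\begin{aligned}
\int\frac{dv}{\cosh^22v}&=1\,,&\quad
\int\frac{\tanh^2v\;dv}{\cosh^22v}&=\pi-3\,,&\quad
\int\frac{v\;dv}{\sinh4v}&=\frac{\pi^2}{32}\,,\\
\int\frac{dv}{\cosh^32v}&=\frac\pi4\,,&
\int\frac{\tanh^2v\;dv}{\cosh^32v}&=4-\frac{5\pi}4\,,&
\int\frac{v\tanh v\;dv}{\cosh^22v}&=\frac{\pi(4-\pi)}{16}\,.
\end{aligned}
\end{equation}
The outcome is
\begin{equation}
b(1)=\frac{\pi-2+2i(\pi-3)}{128\pi}\,,\qquad b'(1)=\frac{2+i(10-3\pi)}{256}\,,
\end{equation}
and therefore
\begin{equation}
ZW=\frac{4-\pi+i(3\pi-8)}{128\sqrt2\,\pi}\,,\qquad ZW'=\frac{i(4-\pi)}{64\sqrt2}\,.
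\end{equation}
Thus $W'=2\pi i\re W$, which is \eqref{eq:identityABJM} with $N=2$, $k=4$ and $c=0$. The values \eqref{eq:N2} follow from \eqref{eq:winding} and \eqref{eq:Bhalf}.

\end{document}
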